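# Breakdown of the area law in a disordered continuum quantum field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder can freeze the entanglement of a lattice of coupled oscillators at its initial area-law value, and numerical evidence has been taken to suggest that a scalar quantum field can be localized in the same way in the continuum. In this paper, we prove that bounded disorder cannot do this after a global mass quench, in any number $d$ of spatial dimensions. For every bounded stationary random squared mass whose mean is changed by the quench, the time- and disorder-averaged mutual information between a cube of side $L$ and the region farther than $L$ from it is at least of order $L^{4(d-1)/3}\ln L$. The bound exceeds an area law, persists to arbitrarily late times, and assumes nothing about the correlations or smoothness of the disorder. We then construct stacks of Bragg mirrors which show that the exponent $4(d-1)/3$ is optimal for $d=1,2,3$. Lastly, we show that the lower bound holds for the discretized theory as the lattice spacing goes to zero.

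## I. INTRODUCTION

Anderson localization [1] stops excitations from spreading and thereby limits the entanglement that a system can generate. For lattices of harmonic oscillators with random spring constants, area laws have been proved in equilibrium [2, 3]. Abdul-Rahman [4] proved an area law at all times after a quench from product states, in one dimension or at large disorder. The single-particle theory has also advanced. Recent preprints obtain pure point spectrum at every disorder strength for the two-dimensional Anderson model with uniform site potentials, and absolutely continuous spectrum at weak disorder for $d\ge3$ [5]. All of these results concern a fixed lattice.

Chaykov, Bowen, and Agarwal [6] asked whether a quantum *field* can be localized. They evolved a discretized scalar field numerically after a global mass quench, and observed that disorder preserves the area law and suppresses long-range correlations. From frequency statistics, they argued that localization survives in the continuum, at any disorder for $d=1,2$ and above a critical disorder for $d=3$. Their extrapolation adds sites at fixed dimensionless disorder, however, and so describes a thermodynamic limit.

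In this paper, we remove the lattice spacing at fixed physical masses and find the opposite answer for entanglement. Let $I_t$ be the mutual information at time $t$ between a cube of side $L$ and the region farther than $L$ from it. If the squared masses are bounded by $v$ and the quench changes their mean by a fixed fraction of $v$, we prove for large $L$ that

$$
\overline{\mathbb E I_t}\ \ge\ c\,(vL^2)^{2(d-1)/3}\ln (vL^2). \tag{1}
$$

Here $\mathbb E$ is the disorder average, and the bar is an average over any sufficiently long time window. The right side grows as $\ln L$, $L^{4/3}\ln L$, and $L^{8/3}\ln L$ for $d=1,2,3$, whereas an area law allows only $1$, $L$, and $L^2$. We also prove that the power of $L$ cannot be increased.

The exponent can be anticipated from the quasiparticle picture [7, 8]. The quench creates pairs at momentum $K$ with occupation of order $v^2/K^4$, and a potential of size $v$ needs a distance of order $K^3/v^2$ to turn them around. Pairs with $K\gtrsim(v^2L)^{1/3}$ should therefore escape, and counting them gives eq. (1). To make this a proof, we bound the continuum mutual information from both sides by one-particle quantities. We also need a transport estimate. Such estimates are known for independent disorder on a lattice [9], and sum rules control backscattering by general potentials in one dimension [10]. We derive the version needed here from a trace inequality of the kind used by Denisov [11].

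We set up the model in section II and give the two bounds on mutual information in section III. We prove eq. (1) in section IV and its optimality in section V, and discuss the scope of the results in section VI. Three appendices contain the remaining proofs.

## II. CONTINUUM HAMILTONIAN

The model of [6] starts in the ground state of a lattice field with mass $m$ and spacing $\epsilon$. It evolves under the massless Hamiltonian plus $\epsilon^{-1}\sum_i h_i\hat a_i^\dagger\hat a_i$, with $h_i$ uniform in $[0,\Delta]$. Restoring dimensions and dropping a constant, this is

$$
\hat H_\epsilon=\frac{\epsilon^d}{2}\sum_x\Big[\Big(1+\frac{\epsilon^2W_\epsilon}{2d}\Big)\hat\pi^2+(\nabla_\epsilon\hat\phi)^2+W_\epsilon\hat\phi^2\Big],\qquad W_\epsilon=\frac{\sqrt{2d}\,h_i}{\epsilon^2}. \tag{2}
$$

At fixed $\Delta$, the mean squared mass diverges as $\epsilon\to0$. Keeping it finite keeps $W_\epsilon$ bounded, since its maximum is twice its mean. Independent $h_i$ then average out, while spatially correlated ones can leave a random potential. We cover both cases by taking

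$$
\hat H=\frac12\int d^dx\,\big[\hat\pi^2+(\nabla\hat\phi)^2+W(x)\hat\phi^2\big]. \tag{3}
$$

The initial state $\Psi$ is the ground state of eq. (3) with $W$ replaced by $W_0$. We assume that $(W_0,W)$ is a stationary random field, meaning that its law is translation invariant, and that

$$
0\le W\le v,\qquad 0<m^2\le W_0\le v,\qquad |W-\mathbb EW|\le\lambda\le v,\qquad |\mathbb E\delta|\ge\theta v, \tag{4}
$$

where $\delta=W-W_0$ and $\theta>0$. The last condition says that the quench changes the mean squared mass. The protocol of [6] has $W_0=m^2$. Periodic and alloy-type potentials are included by giving them a uniformly random shift.

We write $p=-i\nabla$, $H=p^2+W$, $\Omega=\sqrt H$, and $\Omega_0=\sqrt{p^2+W_0}$. The indicator of a set $Q$ is $1_Q$, and $\|O\|_q=(\mathrm{Tr}|O|^q)^{1/q}$. Fields are smeared linearly, $\hat\phi(f)=\int f\hat\phi$, and $(f,g)=\int fg$. We use four standard facts.

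(i) *Finite propagation.* The function $\cos(s\Omega)u$ is supported within distance $|s|$ of the support of $u$, and depends only on $W$ in that neighborhood. Functions of $\Omega$ can therefore be localized by truncating their Fourier transforms [12].

(ii) *Mode counting.* For a cube $Q$ of side $\ell\ge1/K$ and $q\ge1$,

$$
\|(1+\Omega/K)^{-d}1_Q\|_2^2\le C(K\ell)^d,\qquad \|1_{[0,K]}(\Omega)1_Q\|_q^q\le C(K\ell)^d. \tag{5}
$$

The first bound holds because $W\ge0$ makes the heat kernel smaller than the free one. For the second, split $Q$ into cubes $\square$ of side about $1/K$, centered at points $x_0$. Then $e^{-2H/K^2}1_\square$ is the product of $e^{-H/K^2}e^{-K|x-x_0|}$ and $e^{K|x-x_0|}e^{-H/K^2}1_\square$, each of bounded Hilbert–Schmidt norm. This gives $q=1$, and larger $q$ follows because the operator is a contraction.

(iii) *Trace per unit volume.* On translation-covariant random operators, $\tau(O)=\mathbb E\,\mathrm{Tr}(1_QO1_Q)/|Q|$ is a trace [13]. It satisfies $\mathbb E\|O1_Q\|_2^2=|Q|\,\tau(O^\dagger O)$, and $|\tau(O\Pi)|\le\|O\|\,\tau(\Pi)$ for projections $\Pi$.

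(iv) *Comparison with free motion.* Fix a smooth $g$ with compact support in $(0,\infty)$, and let $D=g(H/K^2)-g(p^2/K^2)$. Duhamel's formula gives $\|D\|\le Cv/K^2$. If $\Pi$ and $\Pi_0$ are the spectral projections of $H/K^2$ and $p^2/K^2$ onto the support of $g$, then $D=D\Pi+\Pi_0D(1-\Pi)$. Hence

$$
\tau(D^\dagger D)\le C\,(v/K^2)^2K^d,\qquad |\tau(DO)|\le C\|O\|\,(v/K^2)K^d. \tag{6}
$$

## III. MUTUAL INFORMATION

Since entanglement entropy diverges in the continuum, we use the mutual information as a regulator [14]. We take

$$
A=[-L/2,L/2]^d,\qquad B=\mathbb R^d\setminus[-3L/2,3L/2]^d,\qquad I_t=\sup\big[S(\mathcal A)+S(\mathcal B)-S(\mathcal{AB})\big]. \tag{7}
$$

The supremum runs over finite sets of oscillators $\mathcal A$ and $\mathcal B$ built from the fields at time $t$. Their test functions lie in the Sobolev space $H^2$ and have compact support in $A$ and $B$, respectively.

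Narrowing the gap between $A$ and $B$ can only increase $I_t$. On a lattice, where the total state is pure, the entanglement entropy of $A$ is at least half the mutual information. An area law at all times therefore requires $\mathbb EI_t\le CL^{d-1}$.

We first bound $I_t$ from below by the correlations between approximate annihilation operators, which need not be canonical. Let $\mathfrak s(n)=(n+1)\ln(n+1)-n\ln n$ be the maximal entropy of an oscillator with mean occupation $n$.

**Lemma 1.** *Let $\hat a_1,\dots,\hat a_n$ and $\hat b_1,\dots,\hat b_n$ be complex linear combinations of the fields at time $t$ in $A$ and $B$, respectively. Suppose that for some $0<\nu\le1$ and all $z\in\mathbb C^n$,*

$$
\Big\|\sum_i z_i\hat a_i\Psi\Big\|^2\le\nu|z|^2,\qquad \Big\|\sum_i z_i\hat a_i^\dagger\Psi\Big\|^2\le|z|^2, \tag{8}
$$

*and likewise for the $\hat b_j$. Then*

$$
I_t\ge\tfrac16\ln(1/\nu)\sum_{i,j}|\langle\hat a_i\hat b_j\rangle|^2. \tag{9}
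$$

*Proof.* For $\hat O=\sum_i(z_i\hat a_i+z_i'\hat a_i^\dagger)/\sqrt2$, eq. (8) gives $\langle\hat O^\dagger\hat O\rangle\le\nu|z|^2+(1+\nu)|z'|^2$. The right side is the two-point function of $n$ thermal oscillators with occupation $\nu$. The difference is a positive form, and hence the two-point function of auxiliary Gaussian variables $\hat e_i$, with commutators fixed by its imaginary part.

With the $\hat e_i$ independent of the field, the operators $\hat a_i/\sqrt2+\hat e_i$ are canonical and exactly thermal. We do the same independently in $B$. These local operations cannot increase the mutual information, and they multiply $\langle\hat a_i\hat b_j\rangle$ by $1/2$.

Unitary mixing on each side preserves the thermal marginals and diagonalizes the resulting matrix, with entries $\sigma_i\ge0$. Two-mode squeezing of the $i$th pair by a parameter $r$ changes both occupations to $(\nu+\frac12)\cosh2r-\sigma_i\sinh2r-\frac12$. The minimum over $r$ is

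$$
\sqrt{(\nu+\tfrac12)^2-\sigma_i^2}-\tfrac12\le\nu-\frac{\sigma_i^2}{1+2\nu}.
$$

Subadditivity of the joint entropy and concavity of $\mathfrak s$ now give

$$
I_t\ge2\sum_i\Big[\mathfrak s(\nu)-\mathfrak s\Big(\nu-\frac{\sigma_i^2}{1+2\nu}\Big)\Big]\ge\frac{2\ln(1+1/\nu)}{1+2\nu}\sum_i\sigma_i^2,
$$

which implies eq. (9). ∎

We next state an upper bound for quenches in which the same disorder is present before and after. It is small when some operator separates $A$ from $B$ while nearly commuting with the pair amplitude.

**Lemma 2.** *Let $L\ge1$, $W\ge1$, and $W_0=W+1$. Let $\Theta$ be a real symmetric contraction on $L^2(\mathbb R^d)$. Suppose that it is the identity on functions supported in $[-5L/8,5L/8]^d$, and vanishes on functions supported outside $[-11L/8,11L/8]^d$. Then, for $1\le q<2$,*

$$
I_t\le C_q\Big(1+\big\|[\Theta,\zeta_t(\Omega)]\big\|_q^q\Big),\qquad \zeta_t(\omega)=\frac{e^{-2it\omega}}{(\omega+\sqrt{\omega^2+1})^2}. \tag{10}
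$$

We prove this in appendix A by exchanging two copies of the field inside $A$ while leaving them unchanged in $B$.

## IV. FAILURE OF LOCALIZATION

In this section, we prove our main result.

**Theorem 1.** *Assume eq. (4). There are positive constants $c_0$, $C_0$, and $R$, depending only on $d$ and $\theta$, with the following property. If $L\ge1/m$ and*

$$
K\ge C_0\max\{v/m,\ (\lambda^2L)^{1/3}\}, \tag{11}
$$

*then for every $t_0\ge0$ and $T\ge RL$,*

$$
\frac1T\int_{t_0}^{t_0+T}dt\ \mathbb EI_t\ \ge\ c_0\,v^2K^{d-4}L^d\ln(K/m). \tag{12}
$$

For $L\ge v/m^3$, choosing $K=C_0(v^2L)^{1/3}$ gives eq. (1). At weak disorder, choosing $K=C_0v/m$ gives a volume-law lower bound up to $L=v^3/(m^3\lambda^2)$. For $d\ge4$, letting $K\to\infty$ shows that the average is infinite.

We use the notation

$$
\kappa=1/C_0,\qquad N=(KL)^d,\qquad Q=[-2L,2L]^d,\qquad U_t=e^{-it\Omega},\qquad E=1_{[K,2K]}(\Omega).
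$$

Since $m^2\le v$, the hypotheses imply

$$
\frac1{KL}\le\frac mK\le\frac v{mK}\le\kappa,\qquad \frac v{K^2}\le\kappa^2,\qquad \frac{\lambda^2L}{K^3}\le\kappa^3. \tag{13}
$$

Constants $c$ and $C$ in the proof depend only on $d$. The transport estimate, proved in appendix B, says that most of the modes in $Q$ with frequency of order $K$ leave $Q$.

**Lemma 3.** *For every $\gamma>0$ there are $R$ and $\kappa_0$, depending only on $\gamma$ and $d$, such that for $\kappa\le\kappa_0$, $T\ge RL$, and any $t_0$,*

$$
\frac1T\int_{t_0}^{t_0+T}dt\ \mathbb E\|1_QU_{-2t}E1_Q\|_2^2\le\gamma N. \tag{14}
$$

*Proof of Theorem 1.* We first compute the amplitude for pair creation. The operator $X=\Omega-\Omega_0$ satisfies $\Omega_0X+X\Omega=\delta$, so that

$$
X=\int_0^\infty dr\,e^{-r\Omega_0}\,\delta\,e^{-r\Omega},\qquad \|X\|\le\frac vm,\qquad \|XE\|\le\frac vK. \tag{15}
$$

Define $\hat\Phi_\pm(y)=[\hat\phi(\Omega y)\pm i\hat\pi(y)]/\sqrt2$, which evolve as $\hat\Phi_\pm(y,t)=\hat\Phi_\pm(U_{\pm t}y)$. Let $\hat c$ be the annihilation operators of $\Psi$, with $[\hat c(f),\hat c^\dagger(g)]=(f,g)$. Then

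$$
\hat\Phi_+(y)=\hat c(\alpha y)+\hat c^\dagger(\beta y),\qquad \hat\Phi_-(y)=\hat c(\beta y)+\hat c^\dagger(\alpha y),
$$

where $\beta=\frac12\Omega_0^{-1/2}X$ and $\alpha=\Omega_0^{1/2}+\beta$. These operators obey

$$
\|\alpha y\|^2=\|\Omega^{1/2}y\|^2+\|\beta y\|^2,\qquad \alpha^\top\beta=\tfrac12X+\beta^\top\beta,\qquad \|\beta E\|^2\le\frac{v^2}{4mK^2},\qquad \|\beta\|^2\le K^2L. \tag{16}
$$

We next build strictly local detectors by smearing in time, as in Haag–Ruelle scattering theory [15]. Fix a nonzero smooth $\chi_0$ supported in $(1,2)$ with $0\le\chi_0\le1$, and set $\chi(\omega)=\chi_0(\omega/K)$. Multiply the Fourier transform of $\chi$ by a smooth even cutoff that equals one for $|s|\le L/16$ and vanishes for $|s|\ge L/8$. The resulting function $\tilde\chi=\chi+\rho$ satisfies, for every $n$,

$$
|\rho(\omega)|\le C_n(KL)^{-n}(1+|\omega|/K)^{-n}. \tag{17}
$$

We define

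$$
\hat a_t(u)=\frac{1}{2\sqrt K}\Big[\hat\Phi_+\big(\tilde\chi(\Omega)u,t\big)-\hat\Phi_-\big(\tilde\chi(-\Omega)u,t\big)\Big].
$$

The test functions multiplying $\hat\phi$ and $\hat\pi$ are proportional to $\Omega[\tilde\chi(\Omega)-\tilde\chi(-\Omega)]u$ and $[\tilde\chi(\Omega)+\tilde\chi(-\Omega)]u$. Both involve even, band-limited functions of $\Omega$. By (i), $\hat a_t(u)$ lies in $A$ if $u$ is supported in $A_0=[-L/4,L/4]^d$, and in $B$ if $u$ is supported outside $Q$.

Now write $\hat a_t(u)=\hat c(F_tu)+\hat c^\dagger(G_tu)$, where

$$
F_t=\frac{\alpha U_t\tilde\chi(\Omega)-\beta U_{-t}\rho(-\Omega)}{2\sqrt K},\qquad G_t=\frac{\beta U_t\tilde\chi(\Omega)-\alpha U_{-t}\rho(-\Omega)}{2\sqrt K}.
$$

By eqs. (5), (16), and (17), the terms containing $\rho$ have norm at most $C(KL)^{-3}$. After multiplication by $1_{A_0}$ on the right, they have Hilbert–Schmidt norm at most $C(KL)^{-3}\sqrt N$. For small $\kappa$ it follows that

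$$
\|F_t\|^2\le\frac34,\qquad \|G_t\|^2\le\frac m{2K}. \tag{18}
$$

We apply Lemma 1 with $\nu=m/K$ to growing finite subsets of compactly supported orthonormal bases of $L^2(A_0)$ and $L^2(Q^c)$. Since $\langle\hat a_t(u)\hat a_t(u')\rangle=(F_tu,G_tu')$, this gives

$$
I_t\ge\tfrac16\ln(K/m)\,\|M_t\|_2^2,\qquad M_t=1_{A_0}F_t^\top G_t(1-1_Q). \tag{19}
$$

Let $Y=\chi(\Omega)X\chi(\Omega)$, so that $\|Y\|\le v/K$. Equation (16) and the bound $(KL)^{-3}\le\kappa v/K^2$ give

$$
\Big\|M_t-\frac1{8K}1_{A_0}U_tYU_t(1-1_Q)\Big\|_2\le C\kappa\frac v{K^2}\sqrt N. \tag{20}
$$

We next show that $Y$ has a large trace. Set $f(\omega)=\chi(\omega)^2/(2\omega)$. The identity $\delta=\Omega X+X\Omega-X^2$ and cyclicity of $\tau$ give

$$
\tau(Y)=\tau\big(f(\Omega)\delta\big)+\tau\big(f(\Omega)X^2\big).
$$

The last term is at most $C(v/K)^2K^{d-1}$. By eq. (6), replacing $f(\Omega)$ by $f(|p|)$ in the first term costs at most the same amount. Since $\tau(f(|p|)\delta)=\mathbb E\delta\int d^dp\,f(|p|)/(2\pi)^d$, we obtain

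$$
|\tau(Y)|\ge(c\theta-C\kappa)\,vK^{d-1}. \tag{21}
$$

Lastly, we test $M_t$ against $Z_t=U_{-2t}E1_{A_0}$, which has $\|Z_t\|_2\le C\sqrt N$. We have

$$
\mathrm{Tr}\big[1_{A_0}U_tYU_t(1-1_Q)Z_t\big]=\mathrm{Tr}\big[1_{A_0}U_tYU_{-t}1_{A_0}\big]-\mathrm{Tr}\big[1_{A_0}U_tYU_t1_QZ_t\big].
$$

The first term on the right has expectation $|A_0|\,\tau(Y)$ at every time. Because $Y=EY$, the second is bounded in magnitude by $C\sqrt N\,(v/K)\|1_QU_{-2t}E1_Q\|_2$. Combining this with eqs. (20) and (21) gives

$$
\mathbb E\|M_t\|_2\ge\frac v{K^2}\Big[(c\theta-C\kappa)\sqrt N-C\,\mathbb E\|1_QU_{-2t}E1_Q\|_2\Big].
$$

We average over time and use Lemma 3, taking $\gamma$ to be a small multiple of $\theta^2$ and then $\kappa$ small. The Cauchy–Schwarz inequality gives

$$
\overline{\mathbb E\|M_t\|_2^2}\ge c\,\theta^2v^2K^{-4}N. \tag{22}
$$

Substituting into eq. (19) proves the theorem. ∎

The proof uses only two-point functions, and so transfers to the discretized theory, as we show in appendix C.

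**Corollary.** *Consider eq. (2) on the infinite lattice, starting from the ground state of mass $m$. Suppose that $0\le W_\epsilon\le v$ and that $W_\epsilon$ converges weakly to $W$ in almost every realization, where $W$ and $W_0=m^2$ satisfy eq. (4). Then the lower limit as $\epsilon\to0$ of the averaged lattice mutual information between $A$ and $B$ obeys eq. (12).*

## V. BRAGG MIRRORS

In this section, we show that the exponent in eq. (1) is the best possible one for the class of quenches in eq. (4).

**Theorem 2.** *Let $d\le3$. There is a constant $v$, depending only on $d$, with the following property. Fix $\gamma>0$ and $n\ge1$. For every sufficiently large $L$ there is a periodic potential with $1\le W\le v-1$ such that, for every translate of it, the quench from $W_0=W+1$ satisfies*

$$
I_t\le C_{\gamma,n}\,L^{4(d-1)/3+\gamma}\qquad\text{for all }0\le t\le L^n. \tag{23}
$$

A random translate satisfies eq. (4) with $m=1$ and $\theta=1/v$, both independent of $L$. For $n=2$, the times covered include the window $[0,RL]$ of Theorem 1.

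*Proof.* Fix a small $\gamma'>0$, and set $K=(L/16)^{1/(3+\gamma')}$ and $\ell=K^{1+\gamma'}$. We write $O(L^{-\infty})$ for quantities that are smaller than every inverse power of $L$.

We first construct a one-dimensional mirror. The Mathieu operator $-\partial_x^2+\cos2kx$ has a spectral gap with edges $k^2\pm\frac12+O(k^{-2})$ [16]. Choose a large absolute constant $\mathcal E_0$ and set $\mathcal E_j=\mathcal E_0+j/4$. Let $J$ be the first index with $\mathcal E_J\ge K^2$, and define

$$
w_0=\mathcal E_0+1,\qquad w_j(x)=2+\cos\big(2x\sqrt{\mathcal E_j-2}\big),\quad 1\le j\le J.
$$

The operator $h_j=-\partial_x^2+w_j$ has no spectrum within $1/3$ of $\mathcal E_j$, and $h_0$ has none below $\mathcal E_0+1$. We join segments of length $\ell$ of $w_0,\dots,w_J$ and repeat them periodically. The resulting potential $w$ has period at most $4K^2\ell=L/4$. We set $h=-\partial_x^2+w$ and $W(x)=\sum_iw(x_i)$. What follows applies equally to any translate in each coordinate.

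We next construct $\Theta$. Choose real smooth functions $\psi_0,\dots,\psi_{J+1}$ with $\sum_j\psi_j^2=1$ on $[0,\infty)$ and uniformly bounded derivatives. On that half-line, $\psi_0$ is supported below $\mathcal E_0+1/4$, $\psi_j$ within $1/4$ of $\mathcal E_j$ for $1\le j\le J$, and $\psi_{J+1}$ above $\mathcal E_J$. Thus $\psi_j(h_j)=0$ for $j\le J$.

Each of the intervals $\pm[3L/4,5L/4]$ contains a complete segment of every type. Let $0\le\vartheta_j\le1$ be a smooth bump that equals one near the origin and falls to zero over unit intervals at the centers of two such segments of type $j$, one on each side. Set $\vartheta_{J+1}=\vartheta_0$, and define

$$
\Theta'=\sum_{j=0}^{J+1}\psi_j(h)\vartheta_j\psi_j(h),\qquad \Theta''=\sum_{j=0}^{J}\psi_j(h)\vartheta_j\psi_j(h).
$$

Both operators lie between $0$ and $1$.

For $j\le J$, the function $\omega\mapsto\psi_j(\omega^2)$ is supported in $|\omega|\le2K$ and has $r$th derivative of order $K^r$. The same is true of $1-\psi_{J+1}(\omega^2)$. Their Fourier transforms therefore have $L^1$ mass $O(L^{-\infty})$ beyond $|s|=\ell/4$. By (i), this has two consequences.

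First, on functions supported where $\vartheta_j$ varies, $\psi_j(h)$ agrees with $\psi_j(h_j)=0$ up to $O(L^{-\infty})$. Since $[h,\vartheta_j]=\vartheta_j''-2\partial_x\circ\vartheta_j'$ and $\|\psi_j(h)\partial_x\|\le CK$, we get

$$
\|[h,\Theta'']\|=O(L^{-\infty}). \tag{24}
$$

Second, up to errors $O(L^{-\infty})$, $\Theta'$ acts as one on $|x|\le5L/8$ and as zero on $|x|\ge11L/8$. Let $1_{\rm in}$ be the indicator of the first region and $1_{\rm mid}$ that of the region between the two. Then

$$
\Theta=\big(1_{\rm in}+1_{\rm mid}\Theta'1_{\rm mid}\big)^{\otimes d}
$$

satisfies the hypotheses of Lemma 2, and $\|\Theta-\Theta'^{\otimes d}\|=O(L^{-\infty})$. Also $\Theta=1_Q\Theta1_Q$, with $Q=[-2L,2L]^d$ as before.

We now split $\zeta_t$ smoothly into a part $\zeta_<$ supported in $\omega\le K$ and a part $\zeta_>$ supported in $\omega\ge K/2$. On the spectral subspace $H\le K^2$, the operator $\psi_{J+1}(h)$ vanishes in every coordinate. Hence $\Theta'^{\otimes d}$ and $\Theta''^{\otimes d}$ have the same commutator with $\zeta_<(\Omega)$.

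Since $H\ge1$, we can regard $\zeta_<(\Omega)$ as a smooth compactly supported function of $H$, with derivatives bounded polynomially in $t$. Duhamel's formula and eq. (24) then give $\|[\Theta,\zeta_<(\Omega)]\|=O(L^{-\infty})$ for $t\le L^n$. The trace norm of this commutator is at most $C(KL)^d$ by eq. (5), so its $q$-norm is $O(L^{-\infty})$ for $q>1$.

For the other part, we use $|\zeta_t|\le1/(4\omega^2)$ and eq. (5) on dyadic shells. For $q=2-\gamma'>d/2$,

$$
\|[\Theta,\zeta_>(\Omega)]\|_q\le C\sum_{r\ge0}(2^rK)^{-2}(2^rKL)^{d/q}\le CK^{-2}(KL)^{d/q}.
$$

Lemma 2 gives $I_t\le C(1+L^dK^{d-4+2\gamma'})$, which is eq. (23) for small enough $\gamma'$. ∎

## VI. DISCUSSION

We showed that after a global mass quench, a continuum scalar field with bounded disorder develops correlations across distances comparable to the size of a subregion, and that these violate the area law in every dimension. We also determined the least possible growth exponent over this class of quenches, $4(d-1)/3$ for $d\le3$. The area law and absence of long-range correlations observed in [6] therefore do not survive a continuum limit at finite mass.

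There is no conflict with the numerical data of [6], or with the lattice theorems [2–5]. In lattice units, the escaping momenta satisfy $(K\epsilon)^3\sim\Delta^2L/\epsilon$, and so lie above the cutoff once $L/\epsilon\gg\Delta^{-2}$. Nor do we exclude localization of every individual mode. Theorem 1 shows that even this would not preserve the area law, since the quench populates modes whose spatial extent grows too quickly with frequency.

The results also bear on the suggestion in [6] that a random lapse $\sigma(x)$ could supply the disorder. In one spatial dimension, the coordinate $y=\int dx/\sigma$ turns a field of mass $M$ on that background into eq. (3) with $W=M^2\sigma^2$. If $\sigma$ is stationary in $y$ and bounded above and away from zero, Theorem 1 applies to any quench that changes a nonzero initial $M$.

Several questions remain open. The potential in Theorem 2 depends on $L$ and is present before the quench, so we have not proved optimality for one fixed ensemble or for a clean initial state. We have not determined the optimal logarithmic factor either. Theorem 1 does not cover unbounded disorder such as white noise, quenches that leave the mean squared mass unchanged, or smooth ramps of the mass. Ramps suppress the ultraviolet pairs, and are a natural place to look for a continuum area law.

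## Appendix A: Local exchange of two copies

In this appendix, we prove Lemma 2. Implementing an internal symmetry locally by a time-smeared charge is a standard construction [17]. We apply it to rotations between two copies of the field, with $\Theta$ in place of a spatial cutoff function.

Label the Hermitian operator $\hat\phi(f)+\hat\pi(g)$ by $z=\Omega^{-1/2}f+i\Omega^{1/2}g$. The commutator of two such operators is $i\,\mathrm{Im}\langle z,z'\rangle$. Time evolution sends $z$ to $e^{is\Omega}z$, whose test functions we call $(f_s,g_s)$.

Let $\eta(s)=\eta_0(s/L)/L$, where $\eta_0$ is smooth and even, is supported in $[-1/8,1/8]$, and has integral one. Define a real-linear operator $\mathsf G$ by

$$
\mathrm{Im}\langle z,\mathsf Gz'\rangle=\int ds\,\eta(s)\big[(f_s,\Theta g_s')-(g_s,\Theta f_s')\big]. \tag{A1}
$$

The right side is antisymmetric in $z$ and $z'$, so $\mathsf G$ is symmetric with respect to the symplectic form. By finite propagation and conservation of that form, $\mathsf G$ equals one on labels supported in $A$ and zero on labels supported in $B$.

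Write $\mathsf Gz=\mathsf G_{\rm l}z+\mathsf G_{\rm a}\bar z$, and let $\tilde\eta$ be the Fourier transform of $\eta$. Between frequencies $\omega,\omega'\ge1$, the operators $\mathsf G_{\rm l}$ and $\mathsf G_{\rm a}$ equal $\Theta$ multiplied, respectively, by

$$
\frac{\omega+\omega'}{2\sqrt{\omega\omega'}}\,\tilde\eta(\omega-\omega'),\qquad \frac{\omega'-\omega}{2\sqrt{\omega\omega'}}\,\tilde\eta(\omega+\omega').
$$

For the first multiplier, we use

$$
\frac{\omega+\omega'}{2\sqrt{\omega\omega'}}=1+\frac{(\omega-\omega')^2}{2\sqrt{\omega\omega'}}\int_0^\infty dr\,r\,e^{-r\sqrt\omega-r\sqrt{\omega'}}
$$

and absorb $(\omega-\omega')^2$ as two derivatives of $\eta$. This writes $\mathsf G_{\rm l}$ as a superposition, with bounded total weight, of operators $u(\Omega)\Theta u'(\Omega)$ with $|u|,|u'|\le1$. It is real because $\eta$ is even, and it satisfies

$$
\|\mathsf G_{\rm l}\|\le C,\qquad \|[\mathsf G_{\rm l},\zeta_t(\Omega)]\|_q\le C\|[\Theta,\zeta_t(\Omega)]\|_q. \tag{A2}
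$$

For the second multiplier, we integrate by parts $2d+2$ times in $s$ and write $(\omega+\omega')^{-2d-2}$ as a Laplace transform. Since $\Theta=1_Q\Theta1_Q$ with $Q=[-2L,2L]^d$,

$$
\|\mathsf G_{\rm a}\|_1\le CL^{-2d-2}\int_0^\infty dr\,r^{2d+1}\|\Omega^{1/2}e^{-r\Omega}1_Q\|_2^2\le C. \tag{A3}
$$

Here eq. (5) bounds the squared norm by $CL^d(1+r^{-d-1})e^{-r}$.

A field with label $z$ at time $t$ has the following label in the Fock space of $\Psi$:

$$
\mathsf Sz=S_+z+S_-\bar z,\qquad S_\pm=\tfrac12\big(\Omega^{1/2}\Omega_0^{-1/2}\pm\Omega_0^{1/2}\Omega^{-1/2}\big)e^{\pm it\Omega}.
$$

The inverse is $\mathsf S^{-1}z=\bar S_+z-S_-\bar z$, and $S_-=-\zeta_t(\Omega)S_+$. The antilinear part of $\mathsf S\mathsf G_{\rm l}\mathsf S^{-1}$ thus has coefficient

$$
S_-\mathsf G_{\rm l}S_+-S_+\mathsf G_{\rm l}S_-=S_+[\mathsf G_{\rm l},\zeta_t(\Omega)]S_+.
$$

By eqs. (A2) and (A3), $\tilde{\mathsf G}=\mathsf S\mathsf G\mathsf S^{-1}$ has bounded norm, and its antilinear part has $q$-norm at most $CD_q$, where $D_q=1+\|[\Theta,\zeta_t(\Omega)]\|_q$. We may assume that $D_q$ is finite.

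We now take two independent copies of the field and apply the symplectic map

$$
\mathsf R=\exp\left[\frac\pi2\begin{pmatrix}0&-\tilde{\mathsf G}\\ \tilde{\mathsf G}&0\end{pmatrix}\right].
$$

Duhamel's formula, comparing with the exponential of the complex-linear part, shows that the antilinear part obeys $\|\mathsf R_{\rm a}\|_q\le CD_q$. Since $q<2$, $\mathsf R_{\rm a}$ is Hilbert–Schmidt, so $\mathsf R$ is unitarily implemented by Shale's theorem [18].

The labels $\mathsf R(z,0)$ and $\mathsf R(0,z)$ therefore define two subsystems in a joint pure state. The first contains region $A$ of copy 2 and region $B$ of copy 1, and the second contains the other two regions. Monotonicity and additivity of mutual information give $2I_t\le2S_1$, where $S_1$ is the entropy of the first subsystem.

A normalized mode $z$ of that subsystem has occupation $\|\mathsf R_{\rm a}(z,0)\|^2$. We choose the modes to be singular vectors of this map, with singular values $\sigma_i$. Subadditivity and the bound $\mathfrak s(n)\le C_qn^{q/2}$ then give

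$$
I_t\le S_1\le\sum_i\mathfrak s(\sigma_i^2)\le C_q\|\mathsf R_{\rm a}\|_q^q\le C_qD_q^q,
$$

which is eq. (10). ∎

## Appendix B: Escape of high-frequency modes

In this appendix, we prove Lemma 3. We first bound the momentum that a potential can transfer, and then show that particles which keep their momentum leave $Q$.

### 1. A matrix inequality

Inequalities of the following kind are due to Denisov [11] and are relatives of the sum rules in [10]. We include a proof.

Let $\mathsf V$ be a finite Hermitian matrix and $\mathsf D=\mathrm{diag}(d_i)$ a real diagonal one. Let $\Pi$ project onto the indices with $d_i>0$, and set $\mathsf U(\sigma)=e^{-is(\mathsf V+\sigma\mathsf D)}$. We claim that

$$
\int_{\mathbb R}d\sigma\,\|(1-\Pi)\mathsf U(\sigma)\Pi\|_2^2\le2\pi|s|\,\Sigma,\qquad \Sigma=\sum_{d_i>0\ge d_j}\frac{|\mathsf V_{ij}|^2}{d_i-d_j}. \tag{B1}
$$

The two off-diagonal blocks of a finite unitary matrix have equal Hilbert–Schmidt norms, so we may take $s>0$.

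Pass to the fermionic space with $\mathrm{rank}\,\Pi$ particles, and let $e$ be the Slater determinant that fills $\Pi$. Let $\mathcal V$ and $-\mathcal D$ be the second quantizations of $\mathsf V$ and $\mathsf D$, each with its expectation in $e$ subtracted. Then $\mathcal D\ge0$, its kernel is spanned by $e$, and $\langle e,\mathcal V\mathcal D^{-1}\mathcal Ve\rangle=\Sigma$.

The function $\mathcal F(\sigma)=\langle e,e^{-is\mathcal V+is\sigma\mathcal D}e\rangle$ is entire and bounded by one in the upper half-plane. On the real axis, $|\mathcal F|=|\det\Pi\mathsf U\Pi|$, with the determinant taken on the range of $\Pi$. Second-order perturbation theory for the simple eigenvalue zero of $\mathcal D$ gives $\ln|\mathcal F(iy)|=-s\Sigma/y+O(y^{-2})$ as $y\to\infty$. The Poisson–Jensen inequality therefore yields

$$
-\int d\sigma\,\frac{y^2}{\sigma^2+y^2}\ln|\mathcal F(\sigma)|^2\le-2\pi y\ln|\mathcal F(iy)|\longrightarrow2\pi s\Sigma.
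$$

With $O=(1-\Pi)\mathsf U\Pi$, unitarity gives $-\ln|\mathcal F|^2=-\mathrm{Tr}\ln(1-O^\dagger O)\ge\|O\|_2^2$. Monotone convergence proves eq. (B1).

### 2. Momentum transfer

Let $V$ be periodic with any period $\ell$ in each direction and with $|V|\le\lambda$. In this part and the next, $H=p^2+V$. Let $P_s(p,k)$ be the probability that $e^{-isH}$ takes momentum $p$ to $p+k$, where $k\in(2\pi/\ell)\mathbb Z^d$.

We first impose a transverse cutoff. Let $\Pi_\perp$ project onto $|p_j|\le5K$ for all $j\ge2$, and let $P_s'$ be the transition probability for $H'=p^2+\Pi_\perp V\Pi_\perp$.

Write $p=n+(\sigma,p_\perp^0)$, with $n$ in the reciprocal lattice, $\sigma\in\mathbb R$, and $p_\perp^0$ in the transverse Brillouin zone. On the range of $\Pi_\perp$, the Bloch Hamiltonian is $\sigma^2+\mathsf V+2\sigma n_1$, with $\mathsf V$ independent of $\sigma$. A Galilean boost thus supplies the parameter in eq. (B1), with $\mathsf D=2n_1$. We truncate $n_1$, apply that inequality, and remove the truncation by strong convergence and Fatou's lemma.

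A transfer $k$ crosses the boundary between $n_1>0$ and $n_1\le0$ for exactly $|k_1|\ell/2\pi$ values of $n_1$. Each of these contributes $\int dp_1P_s'(p,k)$ to the left side of eq. (B1), and at most $|V_k|^2/(2|k_1|)$ to $\Sigma$, where $V_k$ are the Fourier coefficients of $V$. We add the two signs of $k_1$, integrate over transverse momenta below the cutoff, and use $\sum_k|V_k|^2\le\lambda^2$. The result is

$$
\int d^dp\sum_k|k_1|\,P_s'(p,k)\le\pi|s|\,(10K)^{d-1}\lambda^2. \tag{B2}
$$

We next remove the cutoff. Suppose that the spectrum of $O_1$ lies above that of $O_2$, with a gap $\Gamma$. Then $O_1Z-ZO_2=O$ is solved by $Z=\int_0^\infty dr\,e^{-rO_1}Oe^{rO_2}$, and $\|Z\|\le\|O\|/\Gamma$.

Let $E'$ be the spectral projection onto $H'\le16K^2$, so that $E'=\Pi_\perp E'$. The bound just stated gives $\|(1-E')1_{|p|\le3K}\|\le\lambda/(7K^2)$. It also gives an operator $Z=(1-\Pi_\perp)ZE'$ with

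$$
p^2Z-ZH'=-(1-\Pi_\perp)VE',\qquad \|Z\|\le\lambda/(9K^2).
$$

It follows that $H(E'+Z)-(E'+Z)H'=VZ$. By Duhamel's formula, for $|s|\le s_0$,

$$
\big\|(e^{-isH}-e^{-isH'})1_{|p|\le3K}\big\|\le C\mu,\qquad \mu=\frac{\lambda+s_0\lambda^2}{K^2}. \tag{B3}
$$

The same bound holds in almost every Bloch fiber. We assume $\mu\le1$ from now on.

Choose $p$ uniformly in $|p|\le3K$, and then $k$ with probability $P_s(p,k)$. By eqs. (B2) and (B3), the probability that $|k_1|>\xi K$ is at most $C\mu/\xi$ for $0<\xi\le1$. Conservation of $H^2$ gives $\langle|k|^4\rangle\le CK^4$. Hence $\langle k_1^2\rangle\le K^2(\xi^2+C\sqrt{\mu/\xi})$. Taking $\xi=\mu^{1/5}$ and repeating the argument in each direction gives

$$
\langle k_j^2\rangle\le CK^2\mu^{2/5}. \tag{B4}
$$

### 3. Return to the cube

Fix a smooth $g\ge0$ that equals one on $[1,4]$ and is supported in $[1/4,9]$. Define $g_j(p)=p_jg(p^2/K^2)/p^2$ and

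$$
\psi_s=e^{-isH}g_j(p)1_Q,\qquad \xi_s=e^{-isH}p_jg_j(p)1_Q.
$$

Their Hilbert–Schmidt norms are at most $C\sqrt N/K$ and $C\sqrt N$, respectively. Averaging over a uniform shift of $V$ and using eq. (B4), we find

$$
\mathbb E\|p_j\psi_s-\xi_s\|_2^2=|Q|\int\frac{d^dp}{(2\pi)^d}\,g_j(p)^2\sum_kk_j^2P_s(p,k)\le CN\mu^{2/5}.
$$

Choose a smooth function $\varphi(x_j)$ with $0\le\varphi'\le1$, $\varphi'=1$ on $Q$, $|\varphi|\le CL$, and $|\varphi''|\le C/L$. In the Hilbert–Schmidt inner product,

$$
\frac d{ds}\langle\psi_s,\varphi\,\xi_s\rangle=2\langle\xi_s,\varphi'\xi_s\rangle+2\langle p_j\psi_s-\xi_s,\varphi'\xi_s\rangle+i\langle\psi_s,\varphi''\xi_s\rangle.
$$

The first term on the right is at least $2\|1_Q\xi_s\|_2^2$. We integrate over $|s|\le s_0$, bound the other terms by Cauchy–Schwarz, and sum over $j$ using $\sum_jp_jg_j=g(p^2/K^2)$. This gives

$$
\frac1{s_0}\int_{-s_0}^{s_0}ds\,\mathbb E\big\|1_Qe^{-isH}g(p^2/K^2)1_Q\big\|_2^2\le CN\Big(\frac L{Ks_0}+\mu^{1/5}+\frac1{KL}\Big). \tag{B5}
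$$

The constants do not depend on the period, so eq. (B5) extends to the stationary potential $V=W-\mathbb EW$. To see this, periodize the restriction of $V$ to $z+[0,\ell)^d$, with $z$ uniform in $(-\ell,0]^d$. The result is a mixture of uniformly shifted periodic potentials, and it agrees with $V$ on any fixed ball with probability tending to one as $\ell\to\infty$. The propagators then converge strongly in probability. Since $g(p^2/K^2)1_Q$ is Hilbert–Schmidt, the left side of eq. (B5) converges.

Restoring the constant $\mathbb EW$ changes only a phase. By eq. (6), we may also replace $g(p^2/K^2)$ by $g(H/K^2)$ at a cost of $CN\kappa^4$.

### 4. Klein–Gordon evolution

We return to $H=p^2+W$, with spectral measure $\Pi_H$. The measure

$$
\mathfrak m(d\mathcal E,d\mathcal E')=\mathbb E\,\mathrm{Tr}\big[1_Q\Pi_H(d\mathcal E)1_Q\Pi_H(d\mathcal E')1_Q\big]
$$

is positive, has mass at most $CN$ on $[K^2,4K^2]^2$, and satisfies

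$$
\mathbb E\|1_Qf(H)1_Q\|_2^2=\int f(\mathcal E)\overline{f(\mathcal E')}\,d\mathfrak m.
$$

Set $s_0=R_1L/K$, so that $\mu\le\kappa^2+R_1\kappa^3$ by eq. (13). The Fejér average of $e^{-is(\mathcal E-\mathcal E')}$ over $|s|\le s_0$ is nonnegative, and exceeds $1/2$ when $|\mathcal E-\mathcal E'|\le1/s_0$. By eq. (B5), the part of $[K^2,4K^2]^2$ with $|\mathcal E-\mathcal E'|\le1/s_0$ therefore has mass at most $CN(R_1^{-1}+\mu^{1/5}+\kappa)$.

On the rest of the square, $|\sqrt{\mathcal E}-\sqrt{\mathcal E'}|\ge1/(4R_1L)$. The average of $e^{2it(\sqrt{\mathcal E}-\sqrt{\mathcal E'})}$ over any window of length $T\ge RL$ then has magnitude at most $4R_1/R$. The left side of eq. (14) is consequently bounded by

$$
CN\big(R_1^{-1}+R_1/R+\mu^{1/5}+\kappa\big).
$$

Choosing $R_1$ large, then $R$ large, and then $\kappa$ small proves Lemma 3. ∎

## Appendix C: Lattice limit

In this appendix, we prove the corollary. Fix a realization, a time $t$, and finitely many of the detectors of section IV. Their test functions lie in $H^2$ and have compact support in the interiors of $A$ and $B$. We replace them by their averages over lattice cells.

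Under eq. (2), a smeared field $\hat\phi(f)+\hat\pi(g)$ evolves according to

$$
\dot f=-(-\nabla_\epsilon^2+W_\epsilon)g,\qquad \dot g=\big(1+\epsilon^2W_\epsilon/2d\big)f.
$$

Grönwall's inequality, applied to the energy with weight $e^{|x|}$, bounds

$$
\epsilon^d\sum_xe^{|x|}\big(|f|^2+|\nabla_\epsilon g|^2+|g|^2\big)
$$

uniformly in $\epsilon$ on bounded time intervals. Identifying lattice functions with their band-limited interpolations, Rellich's theorem makes $(f,g)$ precompact in $H^{-1/2}\oplus H^{1/2}$. Along a convergent subsequence, $g$ converges strongly in $L^2$, so $W_\epsilon g$ converges weakly to $Wg$. Every limit therefore solves the continuum equation, whose solution is unique.

The initial two-point function is given by Fourier multipliers that are uniformly comparable to $(p^2+m^2)^{\pm1/2}$ and converge to them pointwise. All two-point functions of the chosen detectors thus converge. Equation (18) leaves room in the hypotheses of Lemma 1, so that lemma applies on the lattice with $\nu=m/K$ for small $\epsilon$. Increasing the number of detectors gives

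$$
\liminf_{\epsilon\to0}I_t^\epsilon\ge\tfrac16\ln(K/m)\,\|M_t\|_2^2,
$$

where $I_t^\epsilon$ is the lattice mutual information. Fatou's lemma and eq. (22) complete the proof. ∎
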